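\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Large data scattering for the $\beta$-plane equation]
{Final states and radiation fields for the\\ $\beta$-plane equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

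\begin{abstract}
We study the two dimensional Euler equation on the $\beta$-plane.
We show that every free Rossby wave with finite energy and enstrophy
is the asymptotic state of a global weak solution, and that every
solution in this class has a radiation field.
Neither smallness nor spatial weights are assumed.
\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of the inviscid $\beta$-plane equation
\begin{equation}\label{B}
\pt_t\om+\dv(u\om)+u_2=0,\qquad u=\U\om:=\nabla^\perp\Delta^{-1}\om,
\qquad(t,x)\in\R\times\R^2 .
\end{equation}
Here $\om$ is the real valued vorticity, $u=(u_1,u_2)$ is the velocity
and $\nabla^\perp=(-\pt_2,\pt_1)$. Equation \eqref{B} governs an ideal
fluid under a Coriolis force that varies linearly with latitude, the rate
$\beta$ being normalized to one. It is the basic model for the interaction
of Rossby waves with two dimensional turbulence, see Rhines \cite{R}.

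The energy and the enstrophy
\[
E_0[\om]=\frac12\int_{\R^2}|u|^2dx,\qquad E_1[\om]=\frac12\int_{\R^2}\om^2dx
\]
are conserved by \eqref{B}. They are also conserved by the linear flow
\[
V(t)=e^{itp(D)},\qquad p(\xi)=\xi_1/|\xi|^2,\qquad D=-i\nabla .
\]

Elgindi-Widmayer \cite{EW} proved that smooth solutions of any size are
global, and that the rest state is stable for long times.
Pusateri-Widmayer \cite{PW} proved decay and scattering for small, smooth
and localized data. Free waves decay like $t^{-1}$, so the quadratic
nonlinearity lies exactly on the border between short range and long range.
To our knowledge, there is no scattering theory for large solutions of
\eqref{B}. Not all of them scatter, as the travelling dipoles of
Larichev-Reznik \cite{LR} show.

For short range equations, two general large data results are available.
The first is that every free wave is a final state. This was proved by
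Nakanishi \cite{N} for nonlinear Schr\"odinger equations in dimension
at least three, and by Holmer-Tzirakis \cite{HT} in dimension two for
powers higher than quadratic. The second is that every bounded solution
splits into a free wave and a remainder which is asymptotically orthogonal
to all free waves. See Tao \cite{T}, and the survey of Soffer \cite{So}
for later work. For quadratic equations in the plane, the final state
problem is usually solved by perturbation, for small data in weighted
spaces (see \cite{GNT,Se} for instance).

We prove both general results for \eqref{B}. Let
\[
X=L^2\cap\dot H^{-1}(\R^2),\qquad
\|\om\|_X^2=\|\om\|_{2}^2+\|\U\om\|_{2}^2=\|u\|_{H^1}^2 .
\]
By a \emph{solution} we mean a real valued, bounded and weakly continuous
map $\om:\R\to X$ which satisfies \eqref{B} in the sense of distributions.
Solutions exist for all data in $X$, belong to $C(\R;X)$ and conserve
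$E_0$ and $E_1$ (Lemma \ref{sol}).

\begin{thm}\label{main}
For every real valued $\om_+\in X$ there is a solution
$\om\in C(\R;X)$ of \eqref{B} such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\|\om(t)-V(t)\om_+\|_X=0 .
\end{equation}
\end{thm}

\begin{thm}\label{rad}
Let $\om$ be any solution of \eqref{B}. Then $V(-t)\om(t)$ converges
weakly in $X$ to some $\om_+$ as $t\to\infty$, and
\begin{equation}\label{dec}
\lim_{t\to\infty}E_j[\om(t)-V(t)\om_+]=E_j[\om(0)]-E_j[\om_+],\qquad j=0,1.
\end{equation}
In particular, \eqref{scat} holds as soon as $V(-t_n)\om(t_n)$ converges
strongly in $X$ along one sequence $t_n\to\infty$.
\end{thm}

Let $\Sz$ be the set of $\varphi$ with
$\hat\varphi\in C_0^\infty(\{\xi_1\ne0\})$. For final states in this dense
class, again of any size, we obtain a rate and bounded vorticity.

\begin{thm}\label{reg}
If $\om_+\in\Sz$, then the solution in Theorem \ref{main} can be chosen
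in $L^\infty_{\rm loc}(\R;L^\infty)$, with
$\|\om(t)-V(t)\om_+\|_X\lesssim t^{-1}$ for $t\ge1$ and
$\|\om(t)\|_\infty\to0$ as $t\to\infty$.
\end{thm}

\begin{rem}
Theorem \ref{rad} covers all classical solutions with finite energy and
enstrophy. The two first theorems together say that the radiation field
$\om_+$ is defined for every solution and takes every real value in $X$.
The symmetry $(t,x_1)\mapsto(-t,-x_1)$ gives the same statements for
$t\to-\infty$.
\end{rem}

\begin{rem}
We do not claim uniqueness in Theorems \ref{main} and \ref{reg}.
In the space $X$, uniqueness is not known even for the initial value
problem. Nor do we describe the remainder in Theorem \ref{rad}
beyond \eqref{dec}.
\end{rem}

Theorems \ref{main} and \ref{rad} follow from one estimate, which is
uniform on bounded sets of solutions.

\begin{prop}\label{key}
There is an absolute constant $\alpha>0$ with the following property.
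If $\varphi\in\Sz$ and $\om$ is a solution with $\|\om(0)\|_X\le M$, then
\begin{equation}\label{keye}
\big|(V(-t_2)\om(t_2)-V(-t_1)\om(t_1),\varphi)_{L^2}\big|
\le C(M,\varphi)\,t_1^{-\alpha},\qquad1\le t_1\le t_2 .
\end{equation}
\end{prop}

Let us explain the proof. Since $\dv u=0$, we have
\begin{equation}\label{stress}
u_1\om=\pt_1(u_1u_2)+\tfrac12\pt_2(u_2^2-u_1^2),\qquad
u_2\om=\tfrac12\pt_1(u_2^2-u_1^2)-\pt_2(u_1u_2).
\end{equation}
So we have to estimate $\iint u_iu_j\overline{V(t)\psi}\,dxdt$ with
$\psi\in\Sz$. Linear decay bounds the integral over $[T,2T]$ by $O(1)$,
and we need to gain a power of $T$.

Suppose first that $u$ is a free wave. Then an interval of length
$T^{1/2+\ep}$ contributes about $T^{-1/2}$ instead of $T^{-1/2+\ep}$.
This comes from an algebraic identity (Lemma \ref{alg}), which shows that
the resonant set has nonvanishing rotational curvature wherever
$p(\xi)\ne0$. The use of this curvature in $L^2$ estimates is due to
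Deng-Ionescu-Pausader-Pusateri \cite{DIPP}. For \eqref{B}, its relation to
the resonance function was exploited in \cite{PW}. We need a version which
remains uniform as one frequency tends to zero.

A large solution is of course not close to a free wave for such a long time.
The main new point is that it is close to one \emph{near most rays} $x=tz$.
Finite energy and enstrophy cannot be concentrated near many rays.
The exceptional rays carry only a small part of $\varphi$, which we discard
by the Cauchy-Schwarz inequality. Near the other rays, Strichartz estimates
give the approximation for times of order almost $T^{1/2}$, which is
just too short. We pass this threshold by combining the same identity with
the null structure of $u\cdot\nabla\om$. Theorem \ref{main} then follows
from \eqref{keye} by the compactness argument of \cite{N}.

We fix some notation. We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$,
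$B(x,R)$ for a ball and $\eta\wedge\zeta=\eta_1\zeta_2-\eta_2\zeta_1$.
For $\mu\in2^{\mathbb Z}$, the Littlewood-Paley projection $P_{\le\mu}$ has
a symbol equal to one for $|\xi|\le\mu$ and zero for $|\xi|\ge2\mu$.
We put $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ and $P_{>\mu}=1-P_{\le\mu}$.
The group velocity is $v=-\nabla p$. For a parameter $\Lambda\ge2$, we set
$\A_\Lambda=\{\Lambda^{-1}\le|\xi|\le\Lambda\}$, and $a\lessapprox b$ means
$a\lesssim\Lambda^Cb$ with an absolute exponent $C$.
We write $a\approx b$ if $a\lessapprox b\lessapprox a$.

Sections 2 and 3 contain linear and bilinear estimates for free waves.
Section 4 contains the approximation of solutions near most rays, and
Section 5 the proofs of the theorems. The oscillatory integral estimate
used in Section 3 is proved in the Appendix.

\section{Linear Dispersive Estimates}

Fix $m\in C_0^\infty(\R^2\setminus\{0\})$ and let $K_\mu(t,x)$ be the
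convolution kernel of $V(t)m(D/\mu)$. We have
$K_\mu(t,x)=\mu^2K_1(t/\mu,\mu x)$ and $\det\nabla^2p=-4|\xi|^{-6}$.
Hence stationary and nonstationary phase give, for every $n$,
\begin{align}
|K_\mu(t,x)|&\lesssim\mu^2(1+|t|/\mu)^{-1},\label{k1}\\
|K_\mu(t,x)|&\lesssim\mu^2(\mu|x|)^{-n}\qquad\text{if }|x|\ge C|t|\mu^{-2}.
\label{k2}
\end{align}
In particular $\|V(t)\psi\|_\infty\lesssim\langle t\rangle^{-1}$ for
$\psi\in\Sz$. We also note that $v$ is a two-to-one local diffeomorphism
of $\R^2\setminus\{0\}$. In complex notation, $v(\xi)=\bar\xi^{-2}$.

\begin{lem}\label{str}
Let $S\ge1$, let $J$ be an interval with $|J|\le S$, and let
$R\ge S\max(1,\mu^{-2})$. Assume $\|w(t)\|_{L^2(B(x,R))}\le a$ for all
$t\in J$ and $x\in\R^2$. Put $\kappa=a\mu^{3/2}\log^{1/2}(2+S/\mu)$. Then
\begin{align}
\Big\|\int_JV(-t)m(D/\mu)(wF)\,dt\Big\|_2
&\lesssim\kappa\|F\|_{L^2(J\times\R^2)},\label{s1}\\
\|w\,V(t)m(D/\mu)f\|_{L^2(J\times\R^2)}&\lesssim\kappa\|f\|_2.\label{s2}
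\end{align}
\end{lem}

\begin{proof}
By duality it suffices to prove \eqref{s1}. Let $K_\mu$ be the kernel
associated with $|m|^2$. Since $\mu R\ge\max(1,S/\mu)$, \eqref{k1} and
\eqref{k2} give
\[
|K_\mu(t,x)|\lesssim\mu^2(1+|t|/\mu)^{-1}(1+|x|/R)^{-3},\qquad|t|\le S.
\]
We expand the square of the left side of \eqref{s1} and use
\[
2|wF(t,x)||wF(t',x')|\le|F(t,x)|^2|w(t',x')|^2+|F(t',x')|^2|w(t,x)|^2 .
\]
The square is then at most $\|F\|_{L^2(J\times\R^2)}^2$ times
\[
\sup_{t\in J,\,x}\int_J\!\int|K_\mu(t-t',x-x')||w(t',x')|^2dx'dt'
\lesssim a^2\mu^3\log(2+S/\mu).\qedhere
\]
\end{proof}

\begin{lem}\label{cut}
Let $\psi\in\Sz$, $t^{-1/2}\le\rho\le1$, and let $b$ satisfy
$|\pt^\gamma b|\lesssim\rho^{-|\gamma|}$ for every $\gamma$. Then
\[
\|V(t)b(v(D))\psi-b(x/t)V(t)\psi\|_\infty\lesssim t^{-3/2}\rho^{-1}.
\]
\end{lem}

\begin{proof}
Let $z=x/t$ and $y=t^{1/2}(z-v(\xi))$. The difference is a multiple of
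$\int e^{it(z\cdot\xi+p(\xi))}a\,d\xi$, where $a=(b(v(\xi))-b(z))\hat\psi$
satisfies
\[
|\pt_\xi^\gamma a|\lesssim t^{|\gamma|/2}(t^{1/2}\rho)^{-1}\langle y\rangle .
\]
The operator $\langle y\rangle^{-2}(1-it^{-1/2}y\cdot\nabla_\xi)$ fixes the
exponential, and each application of its transpose improves these bounds by
$\langle y\rangle^{-1}$. We apply it four times and use
$\int_{\supp\hat\psi}\langle y\rangle^{-3}d\xi\lesssim t^{-1}$.
\end{proof}

\section{Bilinear Dispersive Estimates}

We prove two estimates. The first tests the product of two arbitrary free
waves against a localized one.

\begin{prop}\label{bi1}
Let $\psi\in\Sz$, $t_0\ge2$, and let $J$ be an interval with left endpoint
$t_0$ and $|J|\le t_0^{2/3}$. If $\hat f$ and $\hat g$ are supported in
$\{|\xi|\le\Lambda\}$, then
\[
\Big|\int_J\!\int(V(t)f)(V(t)g)\overline{V(t)\psi}\,dxdt\Big|
\lessapprox t_0^{-1/2}(\log t_0)^3\|f\|_2\|g\|_2,
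\]
where the implicit constant depends on $\psi$.
\end{prop}

The second involves no localization. For an absolutely continuous
$F:J\to L^2$, let
\[
\|F\|_*=\sup_{t\in J}\|F(t)\|_2
+\sup_{\sigma\in\R}\Big\|\int_Je^{-it\sigma}F'(t)dt\Big\|_2 .
\]

\begin{prop}\label{bi2}
There is $c_0>0$ with the following property. Let $S\ge2$ and $|J|\le S$.
Let $\Pi$ be the Fourier projection onto $\A_\Lambda$ and let
$F_j=\Pi F_j$. Then
\[
\Big\|\Pi\int_JV(-t)\dv\big[(\U V(t)F_1(t))\,V(t)F_2(t)\big]dt\Big\|_2
\lessapprox S^{\frac12-c_0}\|F_1\|_*\|F_2\|_* .
\]
\end{prop}

We identify $\R^2$ with $\mathbb C$, so that $p(\xi)=\re(1/\xi)$.
With $\xi=\eta+\zeta$, the resonance function is
\[
\Phi(\eta,\zeta)=p(\eta)+p(\zeta)-p(\xi)=\re H,\qquad
H=\frac1\eta+\frac1\zeta-\frac1{\eta+\zeta}.
\]
Subscripts on $H$ denote complex derivatives.

\begin{lem}\label{alg}
We have
\begin{equation}\label{H}
H_\eta=-\frac{\zeta(\xi+\eta)}{\xi^2\eta^2},\qquad
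H_\zeta=-\frac{\eta(\xi+\zeta)}{\xi^2\zeta^2},\qquad
\Upsilon:=\frac{H_\eta H_\zeta}{H_{\eta\zeta}}
=-\frac{(\xi+\eta)(\xi+\zeta)}{2\xi\eta\zeta},
\end{equation}
and
\begin{equation}\label{id}
\tfrac32\,p(\xi)=-\Phi-\re\Upsilon .
\end{equation}
\end{lem}

\begin{proof}
The formulas $H_\eta=\xi^{-2}-\eta^{-2}$, $H_\zeta=\xi^{-2}-\zeta^{-2}$ and
$H_{\eta\zeta}=-2\xi^{-3}$ give \eqref{H}. Since
$(\xi+\eta)(\xi+\zeta)=2\xi^2+\eta\zeta$ and $\xi/(\eta\zeta)=H+1/\xi$,
we get $\Upsilon=-H-3/(2\xi)$. The real part is \eqref{id}.
\end{proof}

The identity \eqref{id} leads to the following bound, whose proof is
postponed to the Appendix.

\begin{lem}\label{radon}
Fix $k=\ell'$ with $\ell\in C_0^\infty(-2,2)$. Let $T\ge2$ and $s\in\R$.
Let $A\in C^1(\R^2)$ satisfy $|A|+|\nabla A|\le\Lambda$ and
\[
\supp A\subset\big\{\xi\in\A_\Lambda;\ |s+\tfrac32p(\xi)|\ge\Lambda^{-1}\big\}.
\]
Then for $f,g$ supported in $\{|\cdot|\le\Lambda\}$,
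\[
\Big|\iint A(\eta+\zeta)\,Tk(T(\Phi-s))f(\eta)g(\zeta)\,d\eta d\zeta\Big|
\lessapprox T^{-1/2}(\log T)^2\|f\|_2\|g\|_2 .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{bi1}]
Let $T=t_0$ and $\|f\|_2=\|g\|_2=1$. The integral in $x$ is a multiple of
\[
I(t)=\iint e^{it\Phi}\,\overline{\hat\psi(\eta+\zeta)}
\hat f(\eta)\hat g(\zeta)\,d\eta d\zeta,
\]
and $|I(t)|\lesssim\langle t\rangle^{-1}$. Let $s_0>0$ be the minimum of
$|p|$ on $\supp\hat\psi$. Choose $k$ as in Lemma \ref{radon} so that
$\hat k(\tau)=\int e^{-i\tau\sigma}k(\sigma)d\sigma$ satisfies $\hat k(1)=1$.
Choose a Schwartz function $h$ with integral one and
$\supp\hat h\subset[-s_0,s_0]$. Then
\[
\int_\R\big|(\one_J*h)(t)\,\hat k(t/T)-\one_J(t)\big|\,|I(t)|\,dt
\lesssim T^{-1}+|J|^2T^{-2}\lesssim T^{-2/3}.
\]
We can write $(\one_J*h)(t)=\int_{-s_0}^{s_0}n(s)e^{-its}ds$ with
$|n(s)|\lesssim\min(T,|s|^{-1})$. Therefore
\[
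\int_\R(\one_J*h)(t)\,\hat k(t/T)e^{it\Phi}dt
=2\pi\int_{-s_0}^{s_0}n(s)\,Tk(T(\Phi-s))\,ds .
\]
For $|s|\le s_0$ we have $|s+\frac32p|\ge s_0/2$ on $\supp\hat\psi$.
Lemma \ref{radon} and $\int|n|\lesssim\log T$ finish the proof.
\end{proof}

For Proposition \ref{bi2} we use the symmetric variables $\xi^1=\eta$,
$\xi^2=\zeta$, $\xi^3=-\eta-\zeta$, in which $\Phi=\sum_jp(\xi^j)$.

\begin{lem}\label{tri}
There is $c_1\in(0,1/2)$ such that, for $s\in\R$, $0<\delta\le1$ and
nonnegative $f_j$ supported in $\A_\Lambda$,
\[
\iint_{|\Phi-s|\le\delta}|\eta\wedge\zeta|\prod_{j=1}^3f_j(\xi^j)\,d\eta d\zeta
\lessapprox\delta^{\frac12+c_1}\prod_{j=1}^3\|f_j\|_2 .
\]
\end{lem}

\begin{proof}
We may assume that $\delta$ is small and dyadic. Let $\T$ be the same
integral without the factor $|\eta\wedge\zeta|$. It is symmetric in
$f_1,f_2,f_3$.

Fix $\xi=\eta+\zeta\in\A_\Lambda$. The map $\eta\mapsto w=1/\eta+1/\zeta$ is
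at most two-to-one. For $\eta,\zeta\in\A_\Lambda$ we have $|w|\le2\Lambda$ and
$|dw/d\eta|^2\approx|\eta-\zeta|^2\approx|w-4/\xi|$. Integrating
$|w-4/\xi|^{-1}$ over a strip, we see that the set of such $\eta$ with
$|\Phi-s|\le\delta$ has measure $\lessapprox\delta\lambda$, where
$\lambda=\log(1/\delta)$. The Cauchy-Schwarz inequality, the Schur test and
Young's inequality now give, respectively,
\begin{align}
\T&\lessapprox(\delta\lambda)^{1/2}\|f_1\|_2\|f_2\|_2\|f_3\|_2,\label{a}\\
\T&\lessapprox\delta\lambda\|f_1\|_\infty\|f_2\|_2\|f_3\|_2,\label{b}\\
\T&\le\|f_1\|_2\|f_2\|_2\|f_3\|_1.\label{c}
\end{align}

Assume $\|f_j\|_2\le1$ and let $\delta\le\gamma\le1$. Put $q=s-\frac32p$ and
split each $f_j$ according to whether $|q|\le\gamma$ or not.
Suppose that $|q(\xi^j)|\le\gamma$ for all $j$. Since
$\sum_jq(\xi^j)=\frac32s+O(\delta)$, we get $|s|\lesssim\gamma$ and then
$|p(\xi^j)|\lesssim\gamma$. Thus $|\eta_1|+|\zeta_1|\lessapprox\gamma$, and so
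$|\eta\wedge\zeta|\lessapprox\gamma$. By \eqref{a}, this case contributes
$\lessapprox\gamma\lambda\delta^{1/2}$.

In the other cases we estimate $\T$, and by symmetry we may assume that
$|q|\ge\gamma$ on $\supp f_3$. The part of $f_3$ above
$\gamma^{-1}\delta^{-1/2}$ has $L^1$ norm at most $\gamma\delta^{1/2}$, and we
apply \eqref{c} to it. To the parts of $f_1$ and $f_2$ below
$\gamma\delta^{-1/2}$ we apply \eqref{b}. These parts contribute
$\lessapprox\gamma\lambda\delta^{1/2}$. We are left with the case
\[
\|f_1\|_1,\ \|f_2\|_1\le\gamma^{-1}\delta^{1/2},\qquad
f_3(-\xi)\le\gamma^{-1}\delta^{-1/2}A(\xi).
\]
Here $0\le A\le1$ is a cutoff which satisfies the hypotheses of Lemma
\ref{radon} with $C\Lambda^2/\gamma$ in place of $\Lambda$.
Take $0\le g\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$.
The function $k=2g(2\,\cdot)-g$ has mean zero, so it is admissible in Lemma
\ref{radon}. For dyadic $T_1\sim\delta^{-3/4}$ we have
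\[
\delta^{-1}g(\sigma/\delta)=T_1g(T_1\sigma)
+\sum_{T_1\le T<1/\delta}Tk(T\sigma),
\]
with $T$ dyadic. We use the $L^1$ bounds for the first term and Lemma
\ref{radon} for the sum. This gives
\[
\T\lessapprox\gamma^{-C}\delta^{1/2}(T_1\delta+T_1^{-1/3})
\lesssim\gamma^{-C}\delta^{3/4}.
\]
We conclude by taking $\gamma$ to be a small power of $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bi2}]
First let $F_j(t)=e^{it\sigma_j}f_j$. The symbol of the bilinear form has
modulus $|\eta\wedge\zeta|/|\eta|^2$, and the time integral is
$O(\min(S,|\Phi+\sigma_1+\sigma_2|^{-1}))$. We use duality, and Lemma
\ref{tri} for dyadic $\delta$ between $1/S$ and $1$. The region
$|\Phi+\sigma_1+\sigma_2|\ge1$ is handled by Young's inequality.
We obtain the bound $\lessapprox S^{1/2-c_1}\|f_1\|_2\|f_2\|_2$, uniformly in
$\sigma_1,\sigma_2$.

In general, let $\|F_j\|_*=1$. By integration by parts, the Fourier transform
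in time of $\one_JF_j$ has $L_x^2$ norm $O(\min(S,|\sigma|^{-1}))$.
So the part $|\sigma|\le S^2$ of $\one_JF_j$ is a superposition of functions
of the above form, with total norm $O(\log S)$. The rest is $O(S^{-1})$ in
$L^2(J\times\R^2)$, and contributes $\lessapprox1$ by Bernstein's inequality.
Hence the proposition holds with $c_0=c_1/2$.
\end{proof}

\section{Nonlinear Estimates along Rays}

We use the following result of DiPerna-Lions \cite[Section II]{DL}.
Let $u\in L^\infty(\R;H^1)$ be divergence free. Let $f:\R\to L^2$ be weakly
continuous and solve $\pt_tf+\dv(uf)=g\in L^1_{\rm loc}(\R;L^2)$. Then
\begin{gather}
\pt_t\Gamma(f)+\dv(u\Gamma(f))=\Gamma'(f)g
\qquad(\Gamma\in C^1,\ \Gamma'\in L^\infty),\label{ren}\\
\|f(t)\|_q\le\|f(t')\|_q+\Big|\int_{t'}^t\|g\|_q\,d\tau\Big|
\qquad(2\le q\le\infty).\label{Lq}
\end{gather}
We put $\Gamma_K(y)=y^2$ for $|y|\le K$ and $\Gamma_K(y)=2K|y|-K^2$ otherwise.

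\begin{lem}\label{sol}
{\rm(i)} Every solution belongs to $C(\R;X)$, conserves $E_0$ and $E_1$, and
satisfies
\begin{equation}\label{duh}
u(t)-V(t-t_0)u(t_0)=\D[u\om](t),\qquad
\D[F](t):=-\int_{t_0}^tV(t-\tau)\,\U\dv F\,d\tau .
\end{equation}
{\rm(ii)} A bounded sequence of solutions has a subsequence which converges
to a solution, weakly in $X$ at every time.\\
{\rm(iii)} Every real element of $X$ is the initial value of a solution.
\end{lem}

\begin{proof}
The operator $\U\dv$ has order zero and $u\om$ is bounded in
$L^{4/3}\subset H^{-1}$. So \eqref{duh} holds after applying any $P_\mu$, and
hence in $H^{-1}$. Thus $V(-t)u$ is bounded in $H^1$ and Lipschitz in
$H^{-1}$, and $\frac d{dt}E_0=-\int\om\,u\cdot(u_2,-u_1)dx=0$.
By \eqref{ren},
$\frac d{dt}\int\Gamma_K(\om)dx=-\int u_2\Gamma_K'(\om)dx$.
As $K\to\infty$, the right side tends boundedly to $-2\int u_2\om\,dx=0$.
So $E_1$ is conserved. Weak continuity and conservation give strong
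continuity.

For (ii), the above bounds and the Arzel\`a-Ascoli theorem give a subsequence
such that $u_n(t)$ converges weakly in $H^1$ for every $t$. It converges
strongly in $L^2_{\rm loc}$, so we can pass to the limit in $u_n\om_n$.
For (iii), we project the equation and the data onto frequencies in $\A_n$.
The resulting ordinary differential equation in $L^2$ conserves $E_0$ and
$E_1$, and we pass to the limit in the same way.
\end{proof}

From now on we fix $\varphi\in\Sz$ and a solution with $\|\om(t)\|_X\le M$.
Implicit constants may depend on $M$ and $\varphi$. Let $\ep>0$ be a small
absolute constant, chosen at the end of this section. For large $T$ we put
\[
S=T^{\frac12+\ep},\qquad L=T^{\frac12+2\ep},\qquad K=T^{100},\qquad
\om^\flat=\om\one_{\{|\om|\le K\}} .
\]
By Chebyshev's inequality,
\begin{equation}\label{flat}
\|\om-\om^\flat\|_{4/3}\lesssim T^{-50},\qquad
\|f(\om-\om^\flat)\|_1\lesssim T^{-50}\|f\|_{H^1}.
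\end{equation}

We now select the good rays. Let $B_0$ be a closed ball containing
$v(\supp\hat\varphi)$, and let
\[
e_R(z)=\int_T^{2T}\!\!\int_{B(tz,R)}(|u|^2+\om^2)\,dxdt .
\]
By Fubini's theorem, $\int e_R\,dz\lesssim R^2/T$. Let $Z$ be the set of
$z\in B_0$ such that $e_R(z)\le T^{\ep-1}R^2$ for all $R=2^jL\le T$, $j\ge0$.
Since always $e_R\lesssim T$, we obtain
\begin{equation}\label{Z}
|B_0\setminus Z|\lesssim T^{-\ep}\log T,\qquad
e_R(z)\lesssim T^{\ep-1}R^2\quad(z\in Z,\ R\ge L).
\end{equation}
Enstrophy is transported slowly, so this averaged bound implies a bound at
each time.

\begin{lem}\label{ens}
For $z\in Z$, $R\ge L$ and $T\le t\le2T$, we have
\[
\|\om^\flat(t)\|_{L^2(B(tz,R))}^2\lesssim T^{2\ep-1}R .
\]
\end{lem}

\begin{proof}
We may assume $R\le T$. Take $0\le\chi\in C_0^\infty(B(0,2))$ equal to one on
$B(0,1)$. Put $\chi_R=\chi((x-tz)/R)$ and $Y(t)=\int\chi_R\Gamma_K(\om)dx$.
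By \eqref{ren},
\[
Y'=\int\Gamma_K(\om)(u-z)\cdot\nabla\chi_R-2\int\chi_Ru_2\om
+\int\chi_Ru_2\big(2\om-\Gamma_K'(\om)\big).
\]
In the first integral, the set $\{|u|>T^\ep\}$ contributes $O(T^{-10})$.
Indeed, $\Gamma_K(\om)\le2K|\om|$ and $u$ is bounded in every $L^q$,
$2\le q<\infty$. In the second integral we use \eqref{stress} and integrate
by parts. The third is $O(T^{-50})$ by \eqref{flat}. Hence
\[
\int_T^{2T}|Y'|\,dt\lesssim T^\ep R^{-1}e_{2R}(z)+T^{-9}\lesssim T^{2\ep-1}R .
\]
The mean of $Y$ over $[T,2T]$ is $O(e_{2R}(z)/T)=O(T^{\ep-1}R)$, and the
lemma follows.
\end{proof}

Fix an interval $J\subset[T,2T]$ with left endpoint $t_0$ and $|J|\le S$, and
let
\[
G(R)=\{x;\ \operatorname{dist}(x,t_0Z)\le R\},\qquad
d(t)=u(t)-V(t-t_0)u(t_0).
\]

\begin{prop}\label{free}
We have $\|d(t)\|_{L^2(G(L))}\lesssim T^{-\ep}$ for all $t\in J$.
\end{prop}

\begin{proof}
We start with two tools. All bounds are uniform in $t\in J$.

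Put $R_\mu=L\max(1,\mu^{-2})$, so that $\mu R_\mu\ge L$. By \eqref{k2},
\begin{equation}\label{tail}
\|K_\mu(\tau)\|_{L^1(|x|\ge R_\mu)}
+\mu^{-1}\|K_\mu(\tau)\|_{L^2(|x|\ge R_\mu)}\lesssim T^{-100},
\qquad|\tau|\le S .
\end{equation}
Thus, at frequency $\mu$, data and sources at distance greater than $R_\mu$
are negligible.

Next put $w_R=\om^\flat\one_{G(R)}$ and let $R,R'\ge L$. A ball of radius $R'$
which meets $G(R)$ lies in $B(tz,C(R+R'))$ for some $z\in Z$ and all $t\in J$.
Since $SLT^{2\ep-1}=T^{5\ep}$, Lemma \ref{ens} gives
\begin{equation}\label{w}
S\sup_x\|w_R(t)\|_{L^2(B(x,R'))}^2\lesssim T^{5\ep}(R+R')/L .
\end{equation}
Write $[F]=S^{-1/2}\|F\|_{L^2(J\times\R^2)}$. For $R\ge R_\mu$, \eqref{s1}
yields
\begin{equation}\label{basic}
\|P_\mu\D[w_RF]\|_2\lesssim
\mu^{3/2}\log^{1/2}(2+S/\mu)\,T^{5\ep/2}(R/L)^{1/2}[F].
\end{equation}

\smallskip\noindent
\emph{Step 1. Low and high output frequencies.}
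Let $\mu\le1$. By \eqref{duh}, \eqref{flat} and \eqref{tail}, we have
$P_\mu d=P_\mu\D[w_{2R_\mu}u]+O(\mu T^{-40})$ in $L^2(G(R_\mu))$.
By \eqref{basic}, this is $O(\mu^{1/3}T^{3\ep})$. The sets $G(R_\mu)$ grow as
$\mu$ decreases, so we can sum and get
\begin{equation}\label{low}
\|P_{\le\mu}d\|_{L^2(G(R_\mu))}\lesssim\mu^{1/3}T^{3\ep},\qquad\mu\le1 .
\end{equation}
Take a dyadic number $N\sim T^{12\ep}$. Then $P_{\le1/N}d=O(T^{-\ep})$ in
$L^2(G(L))$. The $H^1$ bound gives $\|P_{>N}d\|_2\lesssim N^{-1}$.
It therefore suffices to show
\begin{equation}\label{mid}
\|P_\nu\D[u\om]\|_{L^2(G(L))}\lesssim N^{-1},\qquad N^{-1}<\nu\le N .
\end{equation}

\smallskip\noindent
\emph{Step 2. Low and high input frequencies.}
Let $\Lambda=N^{15}$. We take $\ep$ so small that $\Lambda\le T^{1/100}$. Put
\[
\Pi_1=P_{\le\Lambda}-P_{\le1/\Lambda},\qquad
\Pi_2=P_{\le8\Lambda}-P_{\le\Lambda^{-2}},\qquad R_0=2LN^2 .
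\]
By \eqref{basic},
\begin{equation}\label{N3}
\|P_\nu\D[w_{R_0}F]\|_2\lesssim N^3[F].
\end{equation}
Consider the source $(u-\Pi_1u)\om$. By \eqref{flat} and \eqref{tail}, we may
replace $\om$ by $w_{R_0}$ in it. We decompose
\[
u-\Pi_1u=P_{>\Lambda}u+P_{\le1/\Lambda}d
+\sum_{\mu\le1/\Lambda}V(t-t_0)P_\mu u(t_0).
\]
By \eqref{N3}, the first term contributes $O(N^3\Lambda^{-1})$.
Since $R_0\le R_{1/\Lambda}$, \eqref{low} and \eqref{N3} show that the second
contributes $O(N^3\Lambda^{-1/3}T^{3\ep})$. For the third we use Minkowski's
inequality, then \eqref{s2} and \eqref{w} with $R'=R_\mu$. It contributes
at most a multiple of
\[
\sum_{\mu\le1/\Lambda}S^{1/2}
\|w_{R_0}V(t-t_0)P_\mu u(t_0)\|_{L^2(J\times\R^2)}
\lesssim\sum_{\mu\le1/\Lambda}\mu^{1/3}T^{3\ep}.
\]
All three bounds are $O(N^{-1})$.

Next consider the source $(\Pi_1u)(\om-\Pi_2\om)$. The part $P_{>8\Lambda}\om$
does not contribute to frequency $\nu$, and
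$\|P_{\le\Lambda^{-2}}\om\|_2\lesssim\Lambda^{-2}$. The kernel of $\Pi_1\U$ is
$O(\Lambda)$ in $L^1\cap L^{4/3}$ and $O(T^{-100})$ in $L^1(|x|\ge L)$.
Hence, by \eqref{flat} and \eqref{w}, the weight
$\Lambda^{-1}\one_{G(R_0)}\Pi_1u$ satisfies \eqref{w} with $R=R'=R_0$.
So \eqref{N3} holds for this weight, and the source contributes
$O(N^3\Lambda^{-1})$.

\smallskip\noindent
\emph{Step 3. The source $(\Pi_1u)(\Pi_2\om)$.}
We tile the plane by squares $Q$ of side $R_*=L\Lambda^4$, and keep the
$O(T^2)$ squares which meet $G(L)$. For $j=1,2$ let
\[
F_{Q,j}(t)=\Pi_j\Big\{V(-t_0)\big(\one_{5Q}\om^\flat(t_0)\big)
-\int_{t_0}^tV(-\tau)\dv\big(\one_{5Q}u\om^\flat\big)d\tau\Big\}.
\]
Note that $5Q\subset G(10R_*)$ and that $R_\mu\le R_*$ for
$\mu\ge\Lambda^{-2}$. We apply \eqref{s1} with the weight $w_{10R_*}$ and
$F=e^{-it\sigma}\one_{5Q}u$. By \eqref{w} and $T^{3\ep}\le\Lambda$, we find on
every subinterval of $J$ that
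\[
\|F_{Q,j}\|_*\lessapprox a_Q:=\|\om^\flat(t_0)\|_{L^2(5Q)}+[\one_{5Q}u].
\]
The squares $5Q$ have bounded overlap. Together with Lemma \ref{ens} and
\eqref{Z}, this gives
\[
\sum_Qa_Q^2\lesssim1,\qquad
a_Q^2\lesssim T^{2\ep-1}R_*+S^{-1}T^{\ep-1}R_*^2\lessapprox T^{-1/2}.
\]
By \eqref{duh}, \eqref{flat} and \eqref{tail}, we have
$\Pi_1u=\U V(t)F_{Q,1}$ and $\Pi_2\om=V(t)F_{Q,2}$ in $L^2(3Q)$, up to errors
$O(T^{-40})$. Using \eqref{tail} once more, we obtain
\[
P_\nu\D[(\Pi_1u)(\Pi_2\om)]=P_\nu\D[(\U VF_{Q,1})(VF_{Q,2})]+O(T^{-30})
\quad\text{in }L^2(Q).
\]
Proposition \ref{bi2}, with $2\Lambda^2$ in place of $\Lambda$, now gives
\[
\|P_\nu\D[(\Pi_1u)(\Pi_2\om)]\|_{L^2(G(L))}^2
\lessapprox S^{1-2c_0}\sum_Qa_Q^4+T^{-50}\lessapprox T^{-c_0}.
\]
The power of $\Lambda\sim T^{180\ep}$ hidden here does not depend on $\ep$.
We fix $\ep$ so small that the resulting bound is $O(N^{-2})$.
This proves \eqref{mid}.
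\end{proof}

\section{Proof of Theorems \ref{main}, \ref{rad} and \ref{reg}}

\begin{proof}[Proof of Proposition \ref{key}]
By dyadic summation, we may assume that $T\le t_1\le t_2\le2T$ with $T$ large.
Let $\rho=L/(2T)$. Choose $0\le b\le1$ equal to one on $Z$, supported in the
$\rho$-neighborhood of $Z$, and with
$|\pt^\gamma b|\lesssim\rho^{-|\gamma|}$. By \eqref{Z},
\[
\|\varphi-b(v(D))\varphi\|_2^2\lesssim|B_0\setminus Z|\lesssim T^{-\ep}\log T .
\]
Since $\|\om(t)\|_2\le M$, we may replace $\varphi$ by $b(v(D))\varphi$ in
\eqref{keye}. By \eqref{duh} and \eqref{stress}, it remains to estimate
\[
I=\int_{t_1}^{t_2}\!\!\int u_iu_j\,\overline{V(t)b(v(D))\psi}\,dxdt,
\]
where $\psi\in\Sz$ is a second derivative of $\varphi$.

We divide $[t_1,t_2]$ into $O(T/S)$ intervals $J$ as in Section 4.
On each of them, let $\chi(x)=b(x/t_0)$. Then $\supp\chi\subset G(L)$,
$|\nabla\chi|\lesssim L^{-1}$ and $|b(x/t)-\chi|\lesssim S/L=T^{-\ep}$.
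By Lemma \ref{cut},
\[
\|V(t)b(v(D))\psi-\chi V(t)\psi\|_\infty\lesssim T^{-1-\ep},\qquad t\in J.
\]
Let $\Lambda\ge2$ be a new dyadic parameter and put
$U=V(t-t_0)P_{\le\Lambda}u(t_0)$. By Proposition \ref{free}, we have
$\|u-U\|_{L^2(G(L))}\lesssim T^{-\ep}+\Lambda^{-1}$.
Fix a dyadic constant $c\le1$ with $|\xi|>100c$ on $\supp\hat\varphi$, and
put $\tilde\chi=P_{\le c}\chi$. Then
$|\chi-\tilde\chi|+|\nabla\tilde\chi|\lesssim L^{-1}$. Hence
\[
I=\sum_J\int_J\!\int\tilde\chi\,U_iU_j\overline{V(t)\psi}\,dxdt
+O(T^{-\ep}+\Lambda^{-1}).
\]

Split $U=U^l+U^h$ with $U^l=P_{\le8c}U$. The term with two factors $U^l$
vanishes because of its Fourier support. Every other term contains a factor
$\tilde\chi U^h$, which we compare with a free wave. Both $U^h$ and
$\tilde\chi U^h$ have frequencies in $\{|\xi|\ge6c\}$, where $p(D)$ agrees
with $p(D)P_{>c}$. The kernel of the latter operator, multiplied by $|x|$, is
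integrable. So its commutator with $\tilde\chi$ is $O(L^{-1})$ on $L^2$, and
\[
\big\|\tilde\chi U^h(t)-V(t-t_0)\big(\tilde\chi U^h(t_0)\big)\big\|_2
\lesssim S/L=T^{-\ep}.
\]
We can now apply Proposition \ref{bi1} on each $J$. Since
$(T/S)T^{-1/2}=T^{-\ep}$, we obtain
\[
|I|\lesssim\Lambda^CT^{-\ep}(\log T)^3+\Lambda^{-1}.
\]
Taking $\Lambda$ to be a small power of $T$ gives \eqref{keye}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rad}]
The family $V(-t)\om(t)$ is bounded in $X$, and $\Sz$ is dense in $L^2$.
So Proposition \ref{key} gives the weak convergence. We get \eqref{dec} by
expanding $E_j[V(-t)\om(t)-\om_+]$ and using the conservation laws.
If the convergence is strong along a sequence, the limits in \eqref{dec} are
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sol}, there are solutions $\om_n$ with $\om_n(n)=V(n)\om_+$,
and $\|\om_n(t)\|_X=\|\om_+\|_X$. A subsequence converges weakly at every time
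to a solution $\om$, and $\|\om(t)\|_X\le\|\om_+\|_X$.
For $\varphi\in\Sz$, Proposition \ref{key} gives
\[
|(V(-t)\om_n(t)-\om_+,\varphi)_{L^2}|\le Ct^{-\alpha},\qquad1\le t\le n,
\]
with $C$ independent of $n$. Letting $n\to\infty$, we see that $V(-t)\om(t)$
converges weakly in $X$ to $\om_+$. Its norm does not exceed $\|\om_+\|_X$, so
the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $\om^0=V(t)\om_+$, $u^0=\U\om^0$ and $f=u^0\cdot\nabla\om^0$.
We first estimate $f$ by means of the double null form of \cite{PW}.
After symmetrization, $\hat f(\xi)$ is a multiple of
\[
\int\frac{\im\{\bar\xi^2(\eta-\zeta)^2\}}{|\eta\zeta|^2}
e^{it(p(\eta)+p(\zeta))}\hat\om_+(\eta)\hat\om_+(\zeta)\,d\eta,
\qquad\zeta=\xi-\eta .
\]
The complex derivative of $1/\eta+1/(\xi-\eta)$ in $\eta$ is
$\xi(\eta-\zeta)/(\eta\zeta)^2$. We write the imaginary part as a difference
of two conjugate terms, and integrate by parts in $\eta$ and $\bar\eta$
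respectively. This gives
\[
\hat f(\xi)=t^{-1}\sum_{j=1}^2m_j(\xi)
\int a_j(\eta,\zeta)e^{it(p(\eta)+p(\zeta))}d\eta,
\qquad m_1=\overline{m_2}=\bar\xi^2/\xi,
\]
where $a_j$ is smooth and supported in $(\supp\hat\om_+)^2$. Take a real
$\psi\in\Sz$ with $\hat\psi=1$ on $\supp\hat\om_+$. Fourier inversion of $a_j$
yields $h_j\in L^1(\R^4)$ such that
\begin{equation}\label{f}
f=t^{-1}\sum_jm_j(D)\iint h_j(y,y')\,
(V(t)\psi)(\cdot-y)\,(V(t)\psi)(\cdot-y')\,dydy' .
\end{equation}
In particular $\|f\|_X+\|f\|_\infty\lesssim t^{-2}$.

Let $\om_n$ be as in the proof of Theorem \ref{main}, and put
$w=\om_n-\om^0$ and $U=\U w$. Then $w(n)=0$ and
\begin{equation}\label{weq}
\pt_tw+\dv\big((u^0+U)w\big)+U_2=-U\cdot\nabla\om^0-f .
\end{equation}
As in Lemma \ref{sol}, we obtain
\begin{equation}\label{E}
\frac d{dt}E_0[w]=-\int(U\cdot\nabla u^0+\U f)\cdot U\,dx,\quad
\frac d{dt}E_1[w]=-\int(U\cdot\nabla\om^0+f)w\,dx .
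\end{equation}
Let $W(T)=\sup_{T\le t\le n}\|w(t)\|_X$, with $W(T)=0$ for $T>n$.
Assume that $T$ is large and $W=W(T)\le T^{-9/10}$.
We divide any given subinterval of $[T,\min(2T,n)]$ into $O(T^{1/3})$
intervals of length at most $T^{2/3}$. On each of them, \eqref{weq} and
Bernstein's inequality give
\begin{equation}\label{wfree}
\|P_{\le4\Lambda}(w(t)-V(t-t_0)w(t_0))\|_X
\lesssim\Lambda^2T^{-1/5}(W+T^{-1}).
\end{equation}
Each term of \eqref{E} which is quadratic in $w$ contains a factor $U$.
Replacing it by $P_{\le\Lambda}U$ changes the time integral by
$O(W^2/\Lambda)$. For large $\Lambda$, the other factor may then be projected
by $P_{\le4\Lambda}$. We apply \eqref{wfree} and Proposition \ref{bi1}, with
$\Lambda$ a small power of $T$. The time integrals of the quadratic terms are
thus $O(T^{-c}(W+T^{-1})^2)$, for some $0<c<1/6$. Therefore
\[
W(T)^2\le W(2T)^2+CT^{-c}(W(T)+T^{-1})^2+CT^{-1}W(T).
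\]
For $T\ge T_0$, with $T_0$ independent of $n$, this implies
$W(T)^2\le2W(2T)^2+CT^{-2}$. By iteration and a continuity argument starting
from $T=n$, we get $W(T)\lesssim T^{-1}$ for $T\ge T_0$, after enlarging $T_0$.

We return to the second identity in \eqref{E}. In the term $\iint fw$ we use
\eqref{f} and \eqref{wfree}, replace $t^{-1}$ by $t_0^{-1}$ on each short
interval, and apply Proposition \ref{bi1} after a translation in $x$.
This term is then $O(T^{-2-c})$, like the quadratic term. Summing over dyadic
intervals, we get $\|w(t)\|_2\lesssim t^{-1-c/2}$ on $[T_0,n]$.

By \eqref{Lq} with $q=4$, a solution which lies in $L^\infty$ at one time is
locally bounded in $L^4$. Then $u\in L^\infty_{\rm loc}(\R;L^\infty)$, and
\eqref{Lq} with $q=\infty$ gives $\om\in L^\infty_{\rm loc}(\R;L^\infty)$.
This applies to $\om_n$. Splitting the frequencies at $t^{-2}$ and $t^2$, we
have
\[
\|U\|_\infty\lesssim t^{-2}\|U\|_2+(\log t)\|w\|_2+t^{-2}\|w\|_\infty .
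\]
Hence \eqref{weq} and \eqref{Lq} give
\[
\|w(t)\|_\infty\lesssim t^{-c/3}+\int_t^n\tau^{-2}\|w(\tau)\|_\infty d\tau,
\]
and so $\|w(t)\|_\infty\lesssim t^{-c/3}$ on $[T_0,n]$. These bounds are
uniform in $n$ and pass to the weak limit $\om$. Since
$\|\om^0(t)\|_\infty\lesssim t^{-1}$, the theorem follows.
\end{proof}

\appendix
\section{Proof of Lemma \ref{radon}}

\noindent\emph{Step 1. Localization.}
The Hilbert-Schmidt bound settles the case where $T$ is at most a fixed power
of $\Lambda$. So we assume that $T$ exceeds a large power of $\Lambda$.
On the support of the kernel, one of $|\eta|,|\zeta|$ is at least
$1/(2\Lambda)$. Splitting $f$ and using symmetry, we may assume
$|\eta|\ge1/(2\Lambda)$ on $\supp f$. The region $|\zeta|\le T^{-2}$ is also
covered by the Hilbert-Schmidt bound. It thus suffices to prove the bound
$\lessapprox(T^{-1}\log T)^{1/2}$ for $g$ supported in $|\zeta|\sim\mu$,
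uniformly for dyadic $\mu\le2\Lambda$.

Let $r=\Lambda^{-C_1}$, with $C_1$ large. Losing a power of $\Lambda$, we may
assume that $f$ and $g$ are supported in $B(\eta_0,r)$ and $B(\zeta_0,r\mu)$,
where the kernel does not vanish at $(\eta_0,\zeta_0)$. Let
$\Omega=B(\eta_0,2r)\times B(\zeta_0,10r\mu)$. By \eqref{id} and the
hypothesis on $A$,
\begin{equation}\label{A1}
|\re\Upsilon|\ge(2\Lambda)^{-1}\qquad\text{on }\Omega\cap\{|\Phi-s|\le2/T\}.
\end{equation}
At $(\eta_0,\zeta_0)$ we have $|\xi+\eta|\approx|\xi+\zeta|\approx1$.
This is clear if $|\zeta|\le|\xi|/2$, and otherwise it follows from \eqref{H}
and \eqref{A1}. Hence, on $\Omega$,
\begin{equation}\label{A2}
|H_\eta|\approx\mu,\qquad|H_\zeta|\approx\mu^{-2},\qquad
|\Upsilon|\approx\mu^{-1}.
\end{equation}
Moreover, the logarithmic derivatives of $H_\eta$ and $H_\zeta$ are
$\lessapprox1$ in $\eta$ and $\lessapprox\mu^{-1}$ in $\zeta$. The constants
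do not depend on $C_1$. We choose $C_1$ so large that $H_\eta$ and $H_\zeta$
have relative variation at most $1/100$ on $\Omega$. Then $\Phi$ is monotone
along a fixed direction in each variable. Within $\Omega$, we deduce
\begin{align}
|\{\eta;\ |\Phi(\eta,\zeta)-s|\le2/T\}|&\lessapprox(T\mu)^{-1},\label{A3}\\
|\{\zeta';\ |\Phi(\eta,\zeta')-s|\le2/T,\ |\zeta'-\zeta|\le h\}|
&\lessapprox h\mu^2/T .\label{A4}
\end{align}

\smallskip\noindent\emph{Step 2. Transversality.}
Let $\theta$ be a smooth branch of $\arg H_\eta$ on $\Omega$. As
$\nabla_\eta\Phi=\overline{H_\eta}$, it determines the direction of
$\nabla_\eta\Phi$. Let $\zeta,\zeta'\in B(\zeta_0,r\mu)$ and
$h=|\zeta-\zeta'|$. A prime on $\Phi$, $H_\eta$ or $\theta$ denotes evaluation
at $(\eta,\zeta')$. The function
\[
\pt_\eta\log H_\eta=\frac2{2\eta+\zeta}-\frac2\eta-\frac2{\eta+\zeta}
\]
has Lipschitz constant $\lessapprox1$ in $\zeta$. Therefore
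\begin{equation}\label{A5}
|\nabla_\eta(\theta-\theta')|\lessapprox h .
\end{equation}
We claim that, for a large absolute constant $C_2$,
\begin{equation}\label{A6}
|\sin(\theta-\theta')|\gtrapprox h\quad\text{if}\quad
|\Phi-s|,\ |\Phi'-s|\le2/T\quad\text{and}\quad h\ge\Lambda^{C_2}\mu/T .
\end{equation}
Fix $\eta$, and take Cartesian coordinates in the $\zeta$-plane whose first
axis is parallel to $\nabla_\zeta\Phi(\eta,\zeta_0)$. The level curve of
$\Phi(\eta,\cdot)$ through $\zeta$ is a graph over the second axis, with slope
at most $1/10$. Let $\zeta''$ be its point with the same second coordinate as
$\zeta'$. By \eqref{A2}, $|\zeta'-\zeta''|\lessapprox\mu^2/T$, and hence
$|\theta'-\theta(\eta,\zeta'')|\lessapprox\mu/T$.
The unit tangent of the curve is $i|H_\zeta|/H_\zeta$. So the derivative of
$\theta$ along the curve is
\[
\im\Big(\frac{H_{\eta\zeta}}{H_\eta}\,\frac{i|H_\zeta|}{H_\zeta}\Big)
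=\frac{|H_\zeta|\re\Upsilon}{|\Upsilon|^2}.
\]
By \eqref{A1} and \eqref{A2}, it has constant sign and modulus
$\gtrapprox1$, uniformly in $\mu$. Thus
$|\theta-\theta(\eta,\zeta'')|\gtrapprox|\zeta-\zeta''|$.
Since also $|\theta-\theta'|\le1$, the claim follows.

\smallskip\noindent\emph{Step 3. The $TT^*$ argument.}
Take $0\le a\in C_0^\infty(B(\eta_0,2r))$ equal to one on $B(\eta_0,r)$, with
$|a|+|\nabla a|\lessapprox1$. By the Cauchy-Schwarz inequality in $\eta$ and
the Schur test, it suffices to show
\begin{equation}\label{A7}
\sup_{\zeta\in B(\zeta_0,r\mu)}\int_{B(\zeta_0,r\mu)}
|\mathcal K(\zeta,\zeta')|\,d\zeta'\lessapprox T^{-1}\log T
\end{equation}
for the Hermitian kernel
\[
\mathcal K(\zeta,\zeta')=T^2\int b(\eta)\,k(T(\Phi-s))\,
\overline{k(T(\Phi'-s))}\,d\eta,
\]
where $b=a(\eta)A(\eta+\zeta)\overline{A(\eta+\zeta')}$.
Let $E$ be the set of $\eta\in\supp a$ with $|\Phi-s|,|\Phi'-s|\le2/T$.

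Assume first that $h\ge\Lambda^{C_2}\mu/T$. Near $E$, define the vector fields
\[
e=\nabla_\eta^\perp\Phi/|\nabla_\eta\Phi|,\qquad
Y=e/(e\cdot\nabla_\eta\Phi').
\]
We have $|e\cdot\nabla_\eta\Phi'|=|H_\eta'||\sin(\theta-\theta')|$. So
\eqref{A2}, \eqref{A5} and \eqref{A6} give
$|\dv(bY)|\lessapprox(\mu h)^{-1}$ on $E$. Since $Y\cdot\nabla_\eta\Phi=0$,
$Y\cdot\nabla_\eta\Phi'=1$ and $k$ is the derivative of $\ell$, an integration
by parts gives
\[
\mathcal K(\zeta,\zeta')=-T\int\dv(bY)\,k(T(\Phi-s))\,
\overline{\ell(T(\Phi'-s))}\,d\eta .
\]
Together with the trivial bound, we obtain
\[
|\mathcal K(\zeta,\zeta')|\lessapprox T^2\min\{1,(T\mu h)^{-1}\}\,|E| .
\]
This also holds for $h<\Lambda^{C_2}\mu/T$, because then
$T\mu h\lessapprox1$.

Finally we write $|E|$ as an integral in $\eta$. We integrate first in
$\zeta'$, using \eqref{A4} on each dyadic range of $h$, and then in $\eta$,
using \eqref{A3}. The result is
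\[
\int|\mathcal K(\zeta,\zeta')|\,d\zeta'
\lessapprox T^2\cdot\frac{\mu\log T}{T^2}\cdot\frac1{T\mu}=\frac{\log T}T .
\]
This is \eqref{A7}, and Lemma \ref{radon} is proved. \qed

\begin{thebibliography}{99}

\bibitem{DIPP} Deng Y., Ionescu A. D., Pausader B. and Pusateri F.,
\textit{Global solutions of the gravity-capillary water-wave system in three
dimensions}, Acta Math. {\bf219} (2017), 213--402.

\bibitem{DL} DiPerna R. J. and Lions P.-L.,
\textit{Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. {\bf98} (1989), 511--547.

\bibitem{EW} Elgindi T. M. and Widmayer K.,
\textit{Long time stability for solutions of a $\beta$-plane equation},
Comm. Pure Appl. Math. {\bf70} (2017), 1425--1471.

\bibitem{GNT} Gustafson S., Nakanishi K. and Tsai T.-P.,
\textit{Global dispersive solutions for the Gross-Pitaevskii equation in two
and three dimensions}, Ann. Henri Poincar\'e {\bf8} (2007), 1303--1331.

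\bibitem{HT} Holmer J. and Tzirakis N.,
\textit{Asymptotically linear solutions in $H^1$ of the 2D defocusing
nonlinear Schr\"odinger and Hartree equations},
J. Hyperbolic Differ. Equ. {\bf7} (2010), 117--138.

\bibitem{LR} Larichev V. D. and Reznik G. M.,
\textit{Two-dimensional solitary Rossby waves},
Dokl. Akad. Nauk SSSR {\bf231} (1976), 1077--1079.

\bibitem{N} Nakanishi K.,
\textit{Asymptotically-free solutions for the short-range nonlinear
Schr\"odinger equation}, SIAM J. Math. Anal. {\bf32} (2001), 1265--1271.

\bibitem{PW} Pusateri F. and Widmayer K.,
\textit{On the global stability of a beta-plane equation},
Anal. PDE {\bf11} (2018), 1587--1624.

\bibitem{R} Rhines P. B.,
\textit{Waves and turbulence on a beta-plane},
J. Fluid Mech. {\bf69} (1975), 417--443.

\bibitem{Se} Segata J.,
\textit{Existence of wave operators for Zakharov-Kuznetsov equation in two
space dimensions}, Discrete Contin. Dyn. Syst. {\bf51} (2026), 230--249.

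\bibitem{So} Soffer A.,
\textit{A new paradigm for scattering theory of linear and nonlinear waves:
review and open problem}, arXiv:2408.14269.

\bibitem{T} Tao T.,
\textit{On the asymptotic behavior of large radial data for a focusing
non-linear Schr\"odinger equation},
Dyn. Partial Differ. Equ. {\bf1} (2004), 1--48.

\end{thebibliography}
\end{document}
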